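\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Minimax estimation of a hidden wave speed from local measurements of the stochastic wave equation}
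\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A spatially varying wave speed is estimated in a region which contains no sensors. The data are $N\asymp\delta^{-\nu}$ local measurements, at resolution $\delta\to0$, of one trajectory of the stochastic wave equation in dimension $d\geq2$. They are taken around the region during a fixed time. For simple media of sufficiently large Sobolev regularity $\beta$, and measurement errors at a fixed signal-to-noise ratio, there are three regimes. If $\nu\leq d/2-1$, no estimator is consistent. If $d/2-1<\nu<d-1$, the minimax rate in $L^2$ is $(\delta^{2-d/2}/N)^{2\beta/(2\beta+d+1)}$. If $\nu\geq d-1$, it is $\delta^{(d+2)\beta/(2\beta+d+1)+o(1)}$, with or without measurement errors. The rates are attained by a least squares fit of the cross-correlations between the sensors. The proofs rest on a two-sided comparison of covariance operators with travel times, and on a coupling which hides a change of the medium in the driving noise.
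\end{abstract}

\section{Introduction}
This paper concerns nonparametric estimation of the coefficient $\theta:\R^d\to(0,\infty)$ in
\begin{equation}\label{eq:intro}
\ddot u(t)=\nabla\cdot(\theta\nabla u(t))+\dot W(t),\quad 0<t\leq T,
\end{equation}
where $\dot W$ is space-time white noise and $d\geq2$. The function $\theta$ is the squared wave speed. It is unknown in the unit ball, and the solution can only be measured outside this ball. The time horizon is fixed and there is one trajectory.

Equation \eqref{eq:intro} is a basic model of passive imaging, in which an inaccessible medium is probed by waves that nobody controls. The Sun and the Earth's crust are imaged in this way \cite{duvall,shapiro}. The method rests on the fact that the expected cross-correlation of two recordings reveals the Green function between the sensors, and hence the travel time \cite{bardos,cdv,gpbook}. Variances of correlation-based estimators were computed in \cite{gpfluct}. Helin, Lassas, Oksanen and Saksala \cite{hlos} proved that, for $d\geq3$, one recording of infinite duration on an open set determines a non-trapping metric. Recent work treats uniqueness from exact time-harmonic covariances \cite{mueller} and the estimation of an effective speed \cite{fei}. When noisy travel times are given directly, Tarikere and Zhou \cite{tarikere} obtain polynomial posterior contraction rates. These results do not say how accurately the medium can be recovered from a finite recording, or how many sensors are needed.

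In statistics for SPDEs, such questions are posed in terms of the local measurements of Altmeyer and Rei{\ss} \cite{ar}, which test the solution against a point spread function of width $\delta$. For parabolic equations, minimax rates are known for constant coefficients \cite{atw} and for a velocity field in a region covered by sensors \cite{st}. Lower bounds for noisy observations of the whole field are given in \cite{pr}. For hyperbolic equations, Tiepner and Ziebell \cite{tz} estimate constant elastic and damping coefficients from $N$ local measurements. Their rate for the wave speed is $\delta N^{-1/2}$, which becomes $\delta^{1+d/2}$ when $N\asymp\delta^{-d}$ sensors fill the domain. Ziebell \cite{ziebell} estimates a varying speed at the position of the sensor with rate $\delta$, and \cite{ttz} treats a constant speed under discrete sampling. The estimators of \cite{tz,ziebell} fit the equation separately at each sensor, so they cannot see the coefficient away from the sensors.

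We use the correlations between distant sensors instead. For $N\asymp\delta^{-\nu}$ sensors around the unknown region, with $\nu>d/2-1$, we construct an estimator whose $L^2$-error over a Sobolev class of large order $\beta$ is
\[
\eps^{2\beta/(2\beta+d+1)},\qquad \eps\asymp\max\Big(\frac{\delta^{2-d/2}}{N},\ \delta^{1+d/2}\Big),
\]
up to a logarithm at $\nu=d-1$. For $\nu<d-1$, this is the minimax rate when the sensors have a fixed signal-to-noise ratio. In the same model no estimator is consistent if $\nu\leq d/2-1$. For $\nu\geq d-1$, the exponent is optimal even for error-free measurements. Thus $\delta^{1-d}$ sensors already reach, up to a logarithm, the noise level $\delta^{1+d/2}$ that the estimator of \cite{tz} reaches with $\delta^{-d}$ sensors, and they recover a whole function in a region where nothing is measured. We are not aware of earlier minimax rates for passive recovery of a varying wave speed.

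A count explains the value of $\eps$. The correlation of two distant sensors is a pulse of height $\delta^{(d-1)/2}$ and width $\delta$, located at the travel time. Each recording contains about $\delta^{-1}$ independent readings. One pair therefore has squared signal-to-noise ratio $\delta^{d-2}$, and carries information $\delta^{d-4}$ on the position of its pulse. Summing over $N^2$ pairs gives $\eps^{-2}$ for $\nu<d-1$. The exponent $2\beta/(2\beta+d+1)$ is that of an X-ray transform, cf.\ \cite{js} for the plane.

The count also shows the difficulty. No single pair determines its travel time consistently, so one cannot first measure travel times and then invert them. All pairs must be combined coherently, although they depend on the same noise and the pulse positions are unknown. We show that the Hilbert--Schmidt distance of two normalised covariance operators behaves like $\eps^{-1}\norm{\theta_1-\theta_2}_{H^{-1/2}}$ at small distances, and stays large enough at large distances to exclude false minima. This combines Hadamard's parametrix, a stability estimate for travel times and matrix concentration. The upper bound then follows the scheme of entropy, stability and interpolation familiar from nonlinear inverse problems \cite{nvw}. The error-free lower bound needs another idea, because the covariance has no bounded inverse. There we reproduce the measurements of one medium exactly in another, by adding a small adapted drift to the noise.

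Section \ref{sec:setup} describes the model and the data. Section \ref{sec:estimator} contains the estimator, the main theorem and a discussion of its scope. The proofs are in Section \ref{sec:proofs}.

\section{Setup}\label{sec:setup}
\subsection{Notation}
We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of $\delta$, of the sensor positions and of the coefficients in the parameter set. The relation $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout, $\delta$ is sufficiently small. The open ball of radius $\rho$ around zero is $B_\rho$. Unlabelled norms and inner products are those of $L^2$, and $H^s=H^s(\R^d)$. The Fourier transform is $\mathcal Ff(\xi)=\int e^{-i\xi\cdot x}f(x)\diff x$. The distributions $\chi_+^a(s)=s_+^a/\Gamma(a+1)$ on $\R$ are continued analytically to all real $a$, so that $(\chi_+^a)'=\chi_+^{a-1}$ and $s\chi_+^{a-1}=a\chi_+^a$.

\subsection{The model}
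Let $A_\theta=\nabla\cdot\theta\nabla$ on $L^2(\R^d)$, and put $L_\theta=(-A_\theta)^{1/2}$, $S_\theta(t)=\sin(tL_\theta)/L_\theta$ and $P_\theta=\partial_t^2-A_\theta$. With a cylindrical Wiener process $W$, the solution of \eqref{eq:intro} started from rest and its velocity are
\[
u(t)=\int_0^tS_\theta(t-t')\diff W(t'),\qquad v(t)=\int_0^t\cos((t-t')L_\theta)\diff W(t').
\]
Both are understood as Gaussian processes indexed by test functions.

Fix radii $1<R_1<R_2<R$, which may be arbitrarily close to one. The sensors lie in the shell $\J=\{R_1\leq|x|\leq R_2\}$. The \emph{travel time} $\tau_\theta(x,y)$ is the distance in the Riemannian metric $\theta^{-1}\diff x^2$. We call $\theta$ \emph{simple} if any two points of $\overline B_R$ are joined by exactly one geodesic and are not conjugate along it. This is the usual hypothesis of travel time tomography \cite{psu}. Let $H^\beta_\circ$ consist of the functions in $H^\beta$ with support in $\overline B_1$.

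\begin{assumption}[Parameter set]\label{ass:theta}
\leavevmode
\begin{enumerate}
\item The set $\Theta-1$ is a bounded subset of $H_\circ^\beta$ with non-empty interior, and it is closed in $L^2$.
\item Every $\theta\in\Theta$ is positive and simple, and $\max_{\J\times\J}\tau_\theta<T$.
\end{enumerate}
\end{assumption}

\begin{example}
Condition (ii) is open. One may therefore take a small closed $H^\beta_\circ$-ball around any smooth coefficient satisfying (ii), or a finite union of such balls. The constant $\theta=1$ qualifies if $T>2R_2$. The assumption itself does not require $\Theta$ to be small or close to a constant.
\end{example}

By finite propagation speed, the law of the data below is unchanged if $\R^d$ is replaced by a smooth bounded domain containing $B_{R+T}$, with Dirichlet boundary conditions.

\subsection{Local measurements}
Let $K_{\delta,x}=\delta^{-d/2}K((\cdot-x)/\delta)$ and $v_{\delta,x}(t)=\sca{v(t)}{K_{\delta,x}}$.

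\begin{assumption}[Kernel and sensor positions]\label{ass:design}
\leavevmode
\begin{enumerate}
\item The real kernel $K\in C_c^\infty(B_1)$ has $\norm K=1$, and $\mathcal FK$ has no zero on some sphere $\{|\xi|=\lambda_0\}$, $\lambda_0>0$.
\item For a fixed $\nu\in[0,d]$, each point of the grid $\J\cap2\delta\mathbb Z^d$ carries a sensor with probability $\delta^{d-\nu}$, independently of the other points and of all noise processes.
\end{enumerate}
\end{assumption}

Part (i) allows every normalised kernel which is radial or has non-zero integral. By (ii), the point spread functions have disjoint supports, and the number $N$ of sensors has mean of order $\delta^{-\nu}$. The case $\nu=d$ is the full grid. We observe the positions $x_1,\dots,x_N$ and the processes
\begin{equation}\label{eq:data}
\diff Y_k(t)=v_{\delta,x_k}(t)\diff t+\sigma\delta^{1/2}\diff Z_k(t),\quad 0\leq t\leq T,\quad k=1,\dots,N.
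\end{equation}
Here the $Z_k$ are independent Brownian motions, independent of $W$, and $\sigma\geq0$ is fixed and known.

\begin{remark}[Measurement errors]
For $\sigma=0$, the data are equivalent to the local measurements $\sca{u(t)}{K_{\delta,x_k}}$ of \cite{tz,ziebell}. We do not need their additional measurements $\sca{u(t)}{\Delta K_{\delta,x_k}}$. The process $v_{\delta,x}$ is of order one and decorrelates over times of order $\delta$. For $\sigma>0$, \eqref{eq:data} is the continuous-time counterpart of reading it at time steps $\delta$ with errors of variance $\sigma^2$. In this sense the signal-to-noise ratio is fixed.
\end{remark}

Put $g_\theta^{x,y}(t)=\sca{\cos(tL_\theta)K_{\delta,y}}{K_{\delta,x}}$. It\^o's isometry and the product formula for cosines give
\begin{equation}\label{eq:cov}
c_\theta^{x,y}(t,t'):=\operatorname{Cov}(v_{\delta,x}(t),v_{\delta,y}(t'))
=\frac{t\wedge t'}2\,g_\theta^{x,y}(|t-t'|)+\frac14\int_{|t-t'|}^{t+t'}g_\theta^{x,y}(a)\diff a .
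\end{equation}
This is the finite-time form of the classical relation between correlations and the Green function.

\section{The estimator}\label{sec:estimator}
Define
\begin{equation}\label{eq:scales}
\mu=\begin{cases}1,&\nu<d-1,\\ \log(1/\delta),&\nu=d-1,\\ \delta^{d-1-\nu},&\nu>d-1,\end{cases}
\qquad \eps=\mu\,\delta^{\nu+2-d/2},\qquad r_\delta=\eps^{(2\beta+1)/(2\beta+d+1)}.
\end{equation}
Then $\eps\geq\delta^{1+d/2}$, with equality for $\nu>d-1$. Let $C_\theta$ be the trace class operator on $\mathcal H=L^2([0,T];\R^N)$ with kernel $(\mu\delta)^{-1}(c_\theta^{x_k,x_l}(t,t'))_{k,l}$. The variables
\[
Y(f)=(\mu\delta)^{-1/2}\sum_{k=1}^N\int_0^Tf_k(t)\diff Y_k(t),\quad f\in\mathcal H,
\]
are, given the positions, centred Gaussian with covariance operator $C_\theta+\sigma^2\mu^{-1}I$. For a self-adjoint trace class operator $B$ with eigenvalues $b_i$ and orthonormal eigenvectors $f^{(i)}$, put
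\[
Q(B)=\sum_ib_i\big(Y(f^{(i)})^2-\sigma^2\mu^{-1}\big).
\]
This is the pairing of $B$ with the empirical cross-correlations. It is linear in $B$, and its conditional mean is $\sca B{C_\theta}_{\HS}$.

Let $M$ be the constant of Lemma \ref{lem:array} below. For each set of positions, choose a maximal $r_\delta$-separated subset $\mathcal N$ of $\{\theta\in\Theta:\norm{C_\theta}_{\op}\leq M\}$ with respect to the $H^{-1/2}$-distance. The estimator is
\begin{equation}\label{eq:estimator}
\hat\theta_\delta\in\operatorname*{arg\,min}_{\theta\in\mathcal N}\big(\norm{C_\theta}_{\HS}^2-2Q(C_\theta)\big).
\end{equation}
If $\mathcal N$ is empty, let $\hat\theta_\delta$ be a fixed element of $\Theta$. The minimax risk is
\[
\mathcal R_\delta=\inf_{\tilde\theta}\sup_{\theta\in\Theta}\big(\E_\theta\norm{\tilde\theta-\theta}^2\big)^{1/2}.
\]
The infimum runs over all measurable functions of the data, and the expectation includes the positions.

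\begin{theorem}[Minimax rates]\label{thm:main}
Let $d\geq2$ and $\nu\in[0,d]$. There is $\beta_0=\beta_0(d,\nu)$ such that the following holds under Assumptions \ref{ass:theta} and \ref{ass:design} whenever $\beta\geq\beta_0$.
\begin{enumerate}
\item If $\nu>d/2-1$ and $\sigma\geq0$, then
\[
\sup_{\theta\in\Theta}\big(\E_\theta\norm{\hat\theta_\delta-\theta}^2\big)^{1/2}\lesssim\eps^{2\beta/(2\beta+d+1)}.
\]
\item If $\nu\leq d/2-1$ and $\sigma>0$, then $\mathcal R_\delta\asymp1$, and no estimator is consistent on $\Theta$.
\item If $d/2-1<\nu<d-1$ and $\sigma>0$, then
\[
\mathcal R_\delta\asymp\big(\delta^{\nu+2-d/2}\big)^{2\beta/(2\beta+d+1)}.
\]
\item If $\nu\geq d-1$ and $\sigma\geq0$, then
\[
\mathcal R_\delta=\delta^{(d+2)\beta/(2\beta+d+1)+o(1)}.
\]
This remains true if, in addition, $u$ is measured without error at every grid point through any fixed finite family of kernels in $C_c^\infty(B_1)$.
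\end{enumerate}
\end{theorem}

In the sparse regime (iii), the noise level decreases like $1/N$, because the information sits in pairs of sensors. Beyond $\nu=d-1$, further sensors do not improve the exponent. By the last sentence of (iv), neither do the measurements with kernel $\Delta K$ on which the augmented maximum likelihood estimator is built.

The transition at $\nu=d/2-1$ is abrupt. For $\sigma>0$, the risk is of order one up to this value. For any larger $\nu$, the ratio $\eps/\delta$ decays polynomially, so for large $\beta$ the risk is $o(\delta)$.

\begin{example}
Let $\sigma>0$, and write $N$ for the order $\delta^{-\nu}$ of the number of sensors.
\begin{enumerate}[(a)]
\item In the plane, every $\nu>0$ suffices for smooth enough media. The minimax rate is $(\delta/N)^{2\beta/(2\beta+3)}$ for $0<\nu<1$, and $\delta^{4\beta/(2\beta+3)+o(1)}$ for $\nu\geq1$.
\item In three dimensions, $N\lesssim\delta^{-1/2}$ sensors do not allow consistent estimation. The minimax rate is $(\delta^{1/2}/N)^{\beta/(\beta+2)}$ for $1/2<\nu<2$, and $\delta^{5\beta/(2\beta+4)+o(1)}$ for $\nu\geq2$.
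\end{enumerate}
\end{example}

\begin{remark}[Identification in finite time]
Take $\nu=d$, $\sigma=0$ and $\delta=2^{-j}$. The risks in (i) are summable, so $\hat\theta_\delta\to\theta$ almost surely. One trajectory on $[0,T]\times B_R\setminus[0,T]\times\overline B_1$ thus determines $\theta$. The theorem of \cite{hlos} covers more general media and observation sets, but needs an infinite recording.
\end{remark}

\begin{remark}[Scope]
The lower bounds in (ii) and (iii) use $\sigma>0$. For error-free sparse arrays we do not claim that the rate in (i) is optimal. The threshold $\beta_0$ has not been optimised, and the proof requires it to grow as $\nu\downarrow d/2-1$. The estimator uses knowledge of $\Theta$, and we make no claim about its computational cost.
\end{remark}

\section{Proofs}\label{sec:proofs}
Geodesics are straight outside $\overline B_1$, so a geodesic which leaves a ball $B_\rho$, $\rho>1$, does not return. The geodesic between two points of $\overline B_R$ is unique and hence minimising. We use a standard consequence of the inverse function theorem and the dependence of flows on parameters. For $k\geq2$, simplicity persists under small $C^{k+4}$-perturbations supported in $\overline B_1$. Moreover, the exponential map, its inverse and $\tau_\theta^2$ are locally Lipschitz functions of $\theta\in C^{k+4}$ with values in $C^k$.

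Each construction in Sections \ref{sec:pair}--\ref{sec:array} loses a number of derivatives which depends only on $d$. We fix a correspondingly large integer $m=m(d)$ and let $\beta>m+d$. Then $\Theta$ is compact in $C^m$, so local bounds are uniform over $\Theta$. A function depending on $\theta$ is called \emph{regular} if, for the order $k$ needed, it is bounded in $C^k$ and Lipschitz as a map from $(\Theta,\norm\cdot_{C^m})$ to $C^k$.

For two coefficients $\theta_1,\theta_2$ we write $\tau_i=\tau_{\theta_i}$, and similarly for other objects. We also put
\[
\mathcal T=\tau_2-\tau_1,\qquad r=\norm{\theta_1-\theta_2}_{H^{-1/2}},\qquad \mathfrak h=\norm{\theta_1-\theta_2}_{C^m}.
\]
Sobolev embedding and interpolation between $H^{-1/2}$ and $H^\beta$ give
\begin{equation}\label{eq:interp}
\mathfrak h\lesssim r^{1-\kappa},\qquad \kappa=\frac{m+d+1/2}{\beta+1/2}.
\end{equation}
We choose $\beta_0$ so that $\kappa<1/2$ and $5(d+2)\leq2(2\beta+d+1)$. If $\nu>d/2-1$, we also require
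\begin{equation}\label{eq:beta}
\delta^{\nu/(2d)}\eps^{-\kappa}\to0,\qquad \delta\eps^\kappa/r_\delta\to\infty .
\end{equation}
This is possible because $\nu>0$ and $\delta^{1+d/2}\leq\eps\leq\delta^{1+c}$ for some $c=c(d,\nu)>0$.

\subsection{The covariance of two sensors}\label{sec:pair}
Fix a shell $\J'=\{R_1'\leq|x|\leq R_2'\}$ with $1<R_1'<R_1$ and $R_2<R_2'<R$, and let $c_0=R_1'-1$. Denote by $G_\theta(t,x,y)$ the forward fundamental solution of $P_\theta$. That of $\partial_t^2-\Delta$ is
\[
G_0(t,x,y)=c_d\,\chi_+^{(1-d)/2}(t^2-|x-y|^2),\quad t>0,\qquad c_d=\tfrac12\pi^{(1-d)/2}.
\]
Put $f_j(s)=e^{-s}\chi_+^{j-(d+1)/2}(s)$, so that $\mathcal Ff_j(\omega)=(1+i\omega)^{(d-1)/2-j}$.

\begin{lemma}[Expansion of the Green function]\label{lem:green}
For $x,y\in\J'$ and $t\leq2T$,
\begin{align}
\partial_tG_\theta(t,x,y)&=\partial_tG_0(t,x,y)+O(1),&&|x-y|<c_0,\label{eq:near}\\
\partial_tG_\theta(t,x,y)&=\sum_{j=0}^da_j(x,y)f_j(t-\tau_\theta(x,y))+O(1),&&|x-y|\geq c_0/4.\label{eq:far}
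\end{align}
The amplitudes $a_j$ are regular, $a_0\gtrsim1$, and $O(1)$ denotes a uniformly bounded function.
\end{lemma}
\begin{proof}
\emph{Step 1.} We use Hadamard's construction, cf.\ \cite[Section 17.4]{hormander}. Fix $y\in\J'$, write $\tau=\tau_\theta(\cdot,y)$, and let $E_j=\chi_+^{j+(1-d)/2}(t^2-\tau^2)$ for $t>0$. Let $\partial_\tau$ be the derivative along unit speed geodesics from $y$. The eikonal equation $\theta|\nabla\tau|^2=1$ yields, for $U=U(x)$,
\[
P_\theta(UE_j)=\big(4\tau\partial_\tau U+(A_\theta\tau^2-2d+4j)U\big)E_{j-1}-(A_\theta U)E_j .
\]
With $U_{-1}=0$, we solve along geodesics
\[
4\tau\partial_\tau U_j+(A_\theta\tau^2-2d+4j)U_j=A_\theta U_{j-1}.
\]
For $|x-y|<c_0$ we have $\theta=1$ and $\tau=|x-y|$, and there we take $U_0=c_d$ and $U_j=0$ for $j\geq1$. Elsewhere the equations are non-singular. Hence the $U_j$ are regular on $\overline B_R\times\J'$, and $U_0\gtrsim1$. The sum $E=\sum_{j\leq J}U_jE_j$ equals $G_0$ for $|x-y|<c_0$. It satisfies $P_\theta E=\delta_{(0,y)}-(A_\theta U_J)E_J$ over $B_R$, where $\delta_{(0,y)}$ is the Dirac mass. We choose $J=J(d)$ so that the last term is bounded in $C^{2d}$.

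Let $\zeta\in C_c^\infty(B_R)$ equal one near $\overline B_{R_2'}$. Away from $x=y$, write $\chi_+^a(t^2-\tau^2)=(t+\tau)^a\chi_+^a(t-\tau)$ and expand the first factor around $t=\tau$. This gives
\[
P_\theta(\zeta E)=\delta_{(0,y)}+F_0+F_1 .
\]
Here $F_0$ is bounded in $C^{2d}$ and supported over $B_R$. The term $F_1$ is a finite sum of expressions $b(z)\chi_+^a(t-\tau(z))$, with $b$ regular and supported in $\supp\nabla\zeta$.

\emph{Step 2.} Let $w$ be the forward solution of $(\partial_t^2-\Delta)w=F_1$. We claim that $w$ is bounded in $C^{2d+2}$ for $t\leq2T$ and $|x|\leq R_2'$. Each term of $F_1$ contributes
\[
\int b(z)H(t-\varphi,|x-z|)\diff z,\qquad\varphi=\tau(z)+|x-z|,
\]
where $H(\cdot,\rho)$ is the convolution of $\chi_+^a$ with $c_d(s+2\rho)^{(1-d)/2}\chi_+^{(1-d)/2}(s)$. The distribution $H(\cdot,\rho)$ and all its $\rho$-derivatives are supported in $[0,\infty)$ and have order bounded in terms of $d$.

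Let $\partial_{\mathrm r}$ be the radial derivative in $z$. On $\supp b$ we have $\partial_{\mathrm r}|x-z|\gtrsim1$, because $|z|-|x|\gtrsim1$. We also have $\partial_{\mathrm r}\tau\geq0$, because a geodesic which moves inwards at $z$ cannot have come from $y$. Thus $\partial_{\mathrm r}\varphi\gtrsim1$. If $H_1$ is the primitive of $H$ in the first variable with support in $[0,\infty)$, then
\[
H=(\partial_{\mathrm r}\varphi)^{-1}\Big(\partial_{\mathrm r}|x-z|\,\partial_\rho H_1-\partial_{\mathrm r}\big[H_1(t-\varphi,|x-z|)\big]\Big).
\]
An integration by parts therefore replaces $H$ by $H_1$ and $\partial_\rho H_1$, which have one more derivative in $s$. A number of repetitions depending only on $d$ proves the claim.

\emph{Step 3.} The remainder $\varrho=G_\theta-\zeta E+w$ is the forward solution of
\[
P_\theta\varrho=F:=-F_0-\nabla\cdot((\theta-1)\nabla w).
\]
By Step 2, $F(t)$ is bounded in $H^{2d}$. Now $\partial_t\varrho(t)=\int_0^t\cos((t-t')L_\theta)F(t')\diff t'$, and $\norm f_{H^{2d}}\asymp\norm{(1-A_\theta)^df}$. So $\partial_t\varrho$ is bounded in $H^{2d}\subset L^\infty$, and $\partial_tG_\theta=\partial_tE+O(1)$ on $\J'$. This proves \eqref{eq:near}. For \eqref{eq:far}, expand $e^{t-\tau}\partial_tE$ in the distributions $\chi_+^{j-(d+1)/2}(t-\tau)$ as in Step 1. The remainder after $j=d$ is bounded, and $a_0=(2\tau)^{(1-d)/2}U_0$.
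\end{proof}

For $x,y\in\J$ set
\[
D(x,y)=\delta^{-d/2}\norm{c_1^{x,y}-c_2^{x,y}}_{L^2([0,T]^2)},\qquad s=\mathcal T(x,y)/\delta .
\]

\begin{lemma}[Covariances and travel times]\label{lem:pair}
There is a constant $C_0$ such that, uniformly in $x,y\in\J$,
\begin{enumerate}
\item $D(x,y)\lesssim(1\wedge|s|)+\mathfrak h+\delta^{d/2}$;
\item $1\wedge|s|\lesssim D(x,y)+\delta^{d/2}$ if $|s|\geq C_0\mathfrak h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t>0$, the function $g_\theta^{x,y}$ is $\partial_tG_\theta$ tested against $K_{\delta,x}\otimes K_{\delta,y}$. Since $\norm{K_{\delta,x}}_{L^1}\lesssim\delta^{d/2}$, the bounded terms in Lemma \ref{lem:green} contribute $O(\delta^d)$ to $g_\theta^{x,y}$, and $O(\delta^{d/2})$ to $D$. If $|x-y|\leq c_0/2$, then $s=0$ and both claims follow from \eqref{eq:near}.

Let $|x-y|>c_0/2$. Denote by $\tilde g_\theta(t)$, $t\in\R$, the contribution of the sum in \eqref{eq:far}. Then
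\begin{align*}
\mathcal F\tilde g_\theta(\lambda/\delta)&=\delta^{(d+1)/2}e^{-i\lambda\tau_\theta(x,y)/\delta}\,b_\theta(\lambda),\\
b_\theta(\lambda)&=\sum_{j=0}^d\delta^j(\delta+i\lambda)^{(d-1)/2-j}\iint K(z)K(z')a_j(x+\delta z,y+\delta z')e^{-i\lambda\phi(z,z')}\diff z\diff z',
\end{align*}
where $\phi(z,z')=(\tau_\theta(x+\delta z,y+\delta z')-\tau_\theta(x,y))/\delta$. The phase $\phi$ is regular uniformly in $\delta$, and $|\nabla_z\phi|=1$. The factors in front of the integrals are at most $(1+|\lambda|)^{(d-1)/2}$ in modulus. For $|\lambda|\geq1$ we integrate by parts $d+3$ times, using $e^{-i\lambda\phi}=i\lambda^{-1}\nabla_z\phi\cdot\nabla_ze^{-i\lambda\phi}$. Changing $\theta$ in the exponential costs one factor $|\lambda|$. Hence, for all $\lambda$,
\[
|b_i(\lambda)|\lesssim(1+|\lambda|)^{-3},\qquad|b_1(\lambda)-b_2(\lambda)|\lesssim\mathfrak h(1+|\lambda|)^{-3}.
\]
Put $\Xi(\lambda)=b_1(\lambda)-e^{-i\lambda s}b_2(\lambda)$, $\tilde g=\tilde g_1-\tilde g_2$ and $\alpha=(1\wedge|s|)+\mathfrak h$. Then $|\Xi(\lambda)|\lesssim\alpha(1+|\lambda|)^{-2}$, and Plancherel's identity gives
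\begin{equation}\label{eq:plancherel}
\norm{\tilde g}_{L^2(\R)}\asymp\delta^{d/2}\norm\Xi_{L^2(\R)}\lesssim\delta^{d/2}\alpha,\qquad
\norm{\tilde g}_{H^{-1}(\R)}\lesssim\delta^{(d+1)/2}\alpha .
\end{equation}

Insert $\tilde g$ into the right-hand side of \eqref{eq:cov}. The first term has squared norm $\frac16\int_0^T(T-t)^3\tilde g(t)^2\diff t$. By compactness there is $T'<T$ with $\sup_\Theta\max_{\J^2}\tau_\theta<T'$. We have $\tilde g=0$ for $t\leq0$, and $|\tilde g(t)|\lesssim\delta^de^{-t/2}$ for $t\geq T'$. So the norm of the first term is comparable to $\norm{\tilde g}_{L^2(\R)}$, up to an error $O(\delta^d)$. The norm of the second term is at most a constant times $\norm{\int_0^\cdot\tilde g}_{L^2(0,2T)}\lesssim\norm{\tilde g}_{H^{-1}(\R)}$. With \eqref{eq:plancherel}, this proves (i) and
\begin{equation}\label{eq:Xi}
\norm\Xi\lesssim D(x,y)+\delta^{d/2}+\delta^{1/2}\alpha .
\end{equation}

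It remains to bound $\Xi$ from below. Choose a compact interval $I\subset(0,\infty)$ around $\lambda_0$ such that $\mathcal FK(\xi)\neq0$ for $|\xi|\in I$. On $I$,
\[
b_\theta(\lambda)=(i\lambda)^{(d-1)/2}a_0(x,y)\,\mathcal FK(\lambda\nabla_x\tau_\theta)\,\mathcal FK(\lambda\nabla_y\tau_\theta)+O(\delta),
\]
and both gradients are unit vectors. Thus $|b_\theta|\gtrsim1$ on $I$. Also $|\partial_\lambda b_\theta|\lesssim1$ there. The triangle inequality, and an integration by parts in the cross term of $|\Xi|^2$, give respectively
\[
\norm\Xi_{L^2(I)}\geq c(1\wedge|s|)-C\mathfrak h,\qquad\norm\Xi_{L^2(I)}^2\geq c-C/|s| .
\]
Choose $C_1\geq1$ so that the second bound is at least $c/2$ for $|s|\geq C_1$. If $C_0\mathfrak h\leq|s|<C_1$, then $\mathfrak h\leq C_1C_0^{-1}(1\wedge|s|)$, and we use the first bound with $C_0$ large. In both cases $\alpha\lesssim1\wedge|s|\lesssim\norm\Xi$. The last term of \eqref{eq:Xi} can therefore be absorbed, which proves (ii).
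\end{proof}

\subsection{Stability of travel times}
Uniqueness and stability for isotropic travel time tomography go back to Mukhometov and Romanov \cite{mr} and Beylkin \cite{beylkin}; see also \cite{tarikere}. The gain of half a derivative for the linearised problem is known from \cite{su,as}. We need a two-sided nonlinear version at finite smoothness and include its proof. Step 1 is the volume comparison argument used by Croke \cite{croke}, and Step 2 follows the method of Stefanov and Uhlmann \cite{su}.

\begin{lemma}[Two-sided stability]\label{lem:travel}
For $\theta_1,\theta_2\in\Theta$ we have $\norm{\mathcal T}_{L^2(\J^2)}\asymp r$.
\end{lemma}
\begin{proof}
\emph{Step 1: linearisation and injectivity.} Let $n=\theta^{-1/2}$. Let $I_\theta f(x,y)$ be the integral of $f$ over the geodesic from $x$ to $y$ with respect to Euclidean arc length. Since geodesics minimise length,
\begin{equation}\label{eq:sandwich}
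I_2(n_2-n_1)\leq\mathcal T\leq I_1(n_2-n_1).
\end{equation}
The two geodesics, parametrised over $[0,1]$, differ by $O(\norm{n_2-n_1}_{C^6})$ in $C^1$. Therefore
\begin{equation}\label{eq:lin}
\norm{\mathcal T-I_1(n_2-n_1)}_{L^\infty(\J^2)}\lesssim\norm{n_2-n_1}_{C^6}^2 .
\end{equation}
Let $\mathfrak m_\theta$ be the Liouville measure on the geodesics through $B_{R_1}$, identified with their endpoints in $(\partial B_{R_1})^2$. Its density is $|\det\nabla_x\nabla_y\tau_\theta|$, with tangential derivatives. Santal\'o's formula reads $\int I_\theta f\diff\mathfrak m_\theta=|\mathbb S^{d-1}|\int fn^{d-1}\diff x$. Integrate the left inequality of \eqref{eq:sandwich} against $\mathfrak m_2$ and the right one against $\mathfrak m_1$, and subtract. As $\mathcal T$ vanishes near the diagonal,
\begin{align}
\norm{n_2-n_1}^2&\lesssim|\mathbb S^{d-1}|\int(n_2-n_1)(n_2^{d-1}-n_1^{d-1})\diff x\nonumber\\
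&\leq\int\mathcal T\diff(\mathfrak m_2-\mathfrak m_1)\lesssim\norm{\mathcal T}_{L^\infty(\J^2)}\norm{n_2-n_1}_{C^6}.\label{eq:unique}
\end{align}
So $\theta\mapsto\tau_\theta|_{\J^2}$ is injective. Estimates \eqref{eq:lin} and \eqref{eq:unique} also hold for small $C^6$-perturbations of $n_1$ supported in $\overline B_1$. Suppose that $f\in C^6$ is supported in $\overline B_1$ and $I_1f=0$ on $\J^2$. Taking $n_2=n_1+tf$ gives $t^2\norm f^2=O(|t|^3)$ as $t\to0$, so $f=0$.

\emph{Step 2: the linear estimate.} We show that, for continuous $f$ supported in $\overline B_1$,
\begin{equation}\label{eq:linear}
\norm{I_\theta f}_{L^2(\J^2)}^2\asymp\int(I_\theta f)^2\diff\mathfrak m_\theta\asymp\norm f_{H^{-1/2}}^2 .
\end{equation}
Only pairs $x=\gamma(t)$, $y=\gamma(t')$ which lie before and after $\overline B_1$ on a geodesic $\gamma$ contribute to the left-hand side. For these pairs, Santal\'o's formula and the absence of conjugate points give $\diff x\diff y\asymp\diff\mathfrak m_\theta(\gamma)\diff t\diff t'$. Each of $t,t'$ ranges over an interval whose length is of order one, and $I_\theta f$ depends only on $\gamma$. This proves the first relation.

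For $f_1,f_2$ supported in $B_{R_1}$, Santal\'o's formula and geodesic polar coordinates yield
\[
\int I_\theta f_1\,I_\theta f_2\diff\mathfrak m_\theta=2\iint f_1(z)f_2(z')\big(n(z)n(z')\big)^{d-1}\frac{\mathfrak j(z,z')}{\tau_\theta(z,z')^{d-1}}\diff z\diff z'.
\]
Here $1/\mathfrak j$ is the volume density in normal coordinates, so $\mathfrak j=1+O(|z-z'|^2)$. The regular function $\tau_\theta^2-n(z)n(z')|z-z'|^2$ is symmetric and $O(|z-z'|^3)$. In midpoint coordinates it is even in $z-z'$, and so it is $O(|z-z'|^4)$. With $F_i=n^{(d-1)/2}f_i$, we obtain
\begin{equation}\label{eq:normal}
\int I_\theta f_1\,I_\theta f_2\diff\mathfrak m_\theta=2\sca{(\mathcal V+\mathcal K_\theta)F_1}{F_2}.
\end{equation}
The operator $\mathcal V$ is convolution with $|z|^{1-d}$, which is a positive multiple of $(-\Delta)^{-1/2}$. By Taylor's formula, the kernel of $\mathcal K_\theta$ has the form $k(z,z+\rho\omega)=\rho^{3-d}\tilde k(z,\rho,\omega)$, $|\omega|=1$, with $\tilde k$ regular. We cut it off smoothly outside $B_{R_1}^2$. Then
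\[
|(\partial_z+\partial_{z'})^{\alpha'}\partial_{z,z'}^\alpha k|\lesssim|z-z'|^{3-d-|\alpha|},\qquad|\alpha|\leq2,\quad|\alpha'|\leq d+6 .
\]
These singularities are integrable. By Schur's test, $\mathcal K_\theta:H^j\to H^{j+2}$ is bounded for the integers $-1\leq j\leq d+6$, and it depends continuously on $\theta$.

For $F$ supported in $B_{R_1}$ we have $\sca{\mathcal VF}F\asymp\norm F_{H^{-1/2}}^2$. Indeed, $|\xi|^{-1}$ is locally integrable and $\sup_{|\xi|\leq1}|\mathcal FF(\xi)|\lesssim\norm F_{H^{-1/2}}$. Multiplication by $n^{(d-1)/2}$ is an isomorphism of $H^{-1/2}$. This gives the upper bound in \eqref{eq:linear}, and also
\begin{equation}\label{eq:garding}
\norm F_{H^{-1/2}}^2\lesssim\sca{(\mathcal V+\mathcal K_\theta)F}F+\norm F_{H^{-1}}^2 .
\end{equation}

Suppose that the lower bound fails. Then there are $\theta_l\to\theta$ in $\Theta$ and $F_l$ supported in $\overline B_1$, with $\norm{F_l}_{H^{-1/2}}=1$ and $\sca{(\mathcal V+\mathcal K_{\theta_l})F_l}{F_l}\to0$. Along a subsequence, $F_l\to F$ weakly in $H^{-1/2}$ and strongly in $H^{-1}$. By \eqref{eq:garding}, $F\neq0$. The Cauchy--Schwarz inequality for the non-negative form \eqref{eq:normal} shows that $(\mathcal V+\mathcal K_\theta)F=0$ in $B_{R_1}$. If $F\in H^j$, it follows that $\mathcal VF\in H^{j+2}_{\mathrm{loc}}(B_{R_1})$, and then $F\in H^{j+1}$ by ellipticity of $\mathcal V$. Starting from $j=-1$, we reach $F\in H^{d+7}\subset C^6$. Now $f=n^{(1-d)/2}F$ satisfies $I_\theta f=0$, which contradicts Step 1.

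\emph{Step 3.} The difference $n_2-n_1$ equals $\theta_1-\theta_2$ times a regular function bounded away from zero. Hence $\norm{n_2-n_1}_{H^{-1/2}}\asymp r$. The error in \eqref{eq:lin} is $O(r^{2-2\kappa})$ by \eqref{eq:interp}, and $\kappa<1/2$. So \eqref{eq:linear} proves the lemma for $r\leq r_0$, with some fixed $r_0>0$. The pairs with $r\geq r_0$ form a compact set, on which $\norm{\mathcal T}_{L^2(\J^2)}$ is continuous and, by \eqref{eq:unique}, positive.
\end{proof}

\subsection{The covariance of the array}\label{sec:array}
For a function $f$ on $\J^2$, let $\norm f_N^2=N^{-2}\sum_{k,l}f(x_k,x_l)^2$.

\begin{lemma}[Properties of the array]\label{lem:array}
Let $\nu>0$.
\begin{enumerate}
\item There is an event $\mathcal A_\delta$, depending only on the positions, of probability at least $1-\delta^{d+2}$, on which $N\asymp\delta^{-\nu}$ and every Lipschitz function $f$ satisfies
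\[
\norm f_N\lesssim\norm f_{L^2(\J^2)}+\delta^{\nu/(2d)}\operatorname{Lip}f,\qquad
\norm f_{L^2(\J^2)}\lesssim\norm f_N+\delta^{\nu/(2d)}\operatorname{Lip}f .
\]
\item There is a constant $M$ with $\sup_{\theta\in\Theta}\PP(\norm{C_\theta}_{\op}>M)\leq\delta^{d+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\ell=\delta^{\nu/(2d)}\geq\delta^{1/2}$. Partition $\J$ into the Voronoi cells of a maximal $\ell$-separated subset. Each cell has diameter at most $2\ell$ and contains a ball of radius $c\ell$. Its number of sensors is binomial with mean of order $\ell^d\delta^{-\nu}=\delta^{-\nu/2}$. By Chernoff's inequality and a union bound, all these numbers are within a factor two of their means with the required probability. Both inequalities follow by comparing $f$ with a constant on each product of two cells.

(ii) Define $\Gamma_x:L^2([0,T]\times\R^d)\to L^2(0,T)$ by
\[
\Gamma_xF(t)=\Big\langle\int_0^t\cos((t-t')L_\theta)F(t')\diff t',K_{\delta,x}\Big\rangle .
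\]
Then $\Gamma_x\Gamma_y^*$ has kernel $c_\theta^{x,y}$, and $\norm{\Gamma_x}_{\HS}\leq T$. By \eqref{eq:near} and two radial integrations by parts,
\[
|g_\theta^{x,x}(t)|\lesssim\Big|\int\cos(t|\xi|/\delta)|\mathcal FK(\xi)|^2\diff\xi\Big|+\delta^d\lesssim(1+t/\delta)^{-2}+\delta^d .
\]
Schur's test in \eqref{eq:cov} gives $\norm{\Gamma_x}_{\op}^2\leq C_2\delta$. The functions $K_{\delta,x}$ are orthonormal on the grid. By Bessel's inequality, the sum of $\Gamma_x^*\Gamma_x$ over the whole grid thus has norm at most $T^2$.

The operator $X=(C_2\delta)^{-1}\sum_{k\leq N}\Gamma_{x_k}^*\Gamma_{x_k}$ is a sum over the grid of independent operators between $0$ and $I$. It satisfies
\[
\norm{C_\theta}_{\op}=C_2\mu^{-1}\norm X_{\op},\qquad\norm{\E X}_{\op}\lesssim\delta^{d-1-\nu},\qquad\tr\E X\lesssim\delta^{-d-1}.
\]
For such sums of matrices and $q>0$, one has $\E\tr(1+q)^X\leq\tr e^{q\E X}$ \cite[Lemmas 3.4 and 5.8]{tropp}. Subtract the identity on both sides and pass to the limit along finite-rank compressions. Markov's inequality then gives
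\[
\PP(\norm X_{\op}>a\mu)\leq\frac{q\,\tr(\E X)\,e^{q\norm{\E X}_{\op}}}{(1+q)^{a\mu}-1}.
\]
Take $q=1\vee\delta^{\nu-d+1}$. In each case of \eqref{eq:scales}, $q\norm{\E X}_{\op}\lesssim\mu$ and $\mu\log(1+q)\gtrsim\mu+\log(1/\delta)$. A large constant $a$ proves the claim.
\end{proof}

\begin{lemma}[Distance between covariance operators]\label{lem:distance}
Let $\nu>d/2-1$. On $\mathcal A_\delta$, the distance $\mathcal D=\norm{C_{\theta_1}-C_{\theta_2}}_{\HS}$ satisfies, for all $\theta_1,\theta_2\in\Theta$,
\[
\frac{\min(r,\delta\eps^\kappa)}\eps\lesssim1+\mathcal D\lesssim1+\frac r\eps .
\]
\end{lemma}
\begin{proof}
By definition,
\begin{equation}\label{eq:DN}
\mathcal D=\mu^{-1}\delta^{d/2-1}N\norm D_N ,
\end{equation}
which is of order $(\delta/\eps)\norm D_N$ on $\mathcal A_\delta$. Let $\bar r=r\vee\eps$. The function $\mathcal T$ vanishes near the diagonal of $\J^2$, and $\tau_\theta$ is regular elsewhere. So \eqref{eq:interp} gives, on $\J^2$,
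\[
\norm{\mathcal T}_\infty+\operatorname{Lip}\mathcal T\lesssim\mathfrak h\lesssim\bar r\eps^{-\kappa}.
\]
By Lemmas \ref{lem:travel} and \ref{lem:array}(i) and by \eqref{eq:beta}, we have $\norm{\mathcal T}_N\lesssim\bar r$, and $\norm{\mathcal T}_N\gtrsim r$ if $r\geq\eps$. Note also that $\delta\eps^{-\kappa}\to0$ and $\delta^{1+d/2}\leq\eps$. Lemma \ref{lem:pair}(i) now yields
\[
\mathcal D\lesssim\eps^{-1}\big(\norm{\mathcal T}_N+\delta\mathfrak h+\delta^{1+d/2}\big)\lesssim\bar r/\eps .
\]
The lower bound is trivial for $r<\eps$, so let $r\geq\eps$. Since $|\mathcal T|=(\delta\vee|\mathcal T|)(1\wedge|s|)$, Lemma \ref{lem:pair}(ii) gives at every pair of sensors
\[
|\mathcal T|\lesssim(\delta\vee\norm{\mathcal T}_\infty)(D+\delta^{d/2})+\delta\mathfrak h .
\]
Taking the norm $\norm\cdot_N$, we obtain
\[
r\lesssim(\delta\vee r\eps^{-\kappa})\,\frac\eps\delta\,(\mathcal D+1)+\delta\eps^{-\kappa}r .
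\]
The last term is absorbed, and the claim follows by rearranging.
\end{proof}

\subsection{A coupling for error-free measurements}
We first fix the hypotheses for the lower bounds. By density, $\Theta$ has an interior point $\theta_0$ with $\theta_0-1\in C_c^\infty(B_1)$. Let $0\neq\psi\in C_c^\infty(B_1)$. For small $\ell$, choose $q\asymp\ell^{-d}$ disjoint balls $z_j+B_\ell\subset B_1$ and put
\begin{equation}\label{eq:cube}
h_j=c\,\ell^\beta\psi((\cdot-z_j)/\ell),\qquad\theta_\omega=\theta_0+\sum_{j=1}^q\omega_jh_j,\quad\omega\in\{0,1\}^q .
\end{equation}
The $H^k$-norm of the sum is $\lesssim c\ell^{\beta-k}$ for integers $k\geq0$, and for real $k\geq0$ by interpolation. So $\theta_\omega\in\Theta$ if $c$ is small. Two such coefficients are \emph{neighbours} if they differ in one coordinate of $\omega$.

The next lemma is a local energy estimate, proved by a multiplier of Morawetz type \cite{morawetz}. Its factor $\ell$ expresses that a wave stays in a ball of radius $\ell$ only for a time of order $\ell$.

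\begin{lemma}[Radiation from a small ball]\label{lem:morawetz}
Let $\theta\in\Theta$ be smooth and let $B=z+B_\ell$ with $\ell\leq1$. Let $V$ be a vector field supported in $[0,T]\times B$, with $V(0)=0$ and $V,\dot V\in L^2([0,T];H^k)$ for all $k$. The solution of $P_\theta w=\nabla\cdot V$ started from rest satisfies
\[
\sup_{t\leq T}\norm{w(t)}_{H^1}^2\lesssim\ell\big(\norm{\dot V}^2+\norm{\nabla\cdot V}^2\big)+\ell^{-4}\norm V^2 ,
\]
where the norms on the right are those of $L^2([0,T]\times\R^d)$.
\end{lemma}
\begin{proof}
The operator $\nabla S_\theta(t)$ is bounded on $L^2$. By duality and Duhamel's formula, $\sup_t\norm{w(t)}\lesssim\norm V$. Put $\mathcal E=\sup_t(\norm{\dot w(t)}^2+\norm{\nabla w(t)}^2)$ and $Z=\norm{\nabla w}_{L^2([0,T]\times B)}$. The energy identity reads
\[
\tfrac12\norm{\dot w(t)}^2+\tfrac12\norm{\theta^{1/2}\nabla w(t)}^2=-\sca{V(t)}{\nabla w(t)}+\int_0^t\sca{\dot V}{\nabla w}\diff t'.
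\]
Together with $\sup_t\norm{V(t)}^2\leq2\norm V\norm{\dot V}$, it gives
\begin{equation}\label{eq:energy}
\mathcal E\lesssim\norm{\dot V}(\norm V+Z).
\end{equation}
For a coordinate $i$, let $a(x_i)=\arctan((x_i-z_i)/\ell)$. Then $0\leq a'\leq\ell^{-1}$ and $|a''|\leq\ell^{-2}$, and $a'\geq(2\ell)^{-1}$ on $B$. The operator $X=a\partial_i+a'/2$ is skew-symmetric, so
\[
\frac{\diff}{\diff t}\sca{\dot w}{Xw}=-\int\theta a'(\partial_iw)^2-\frac12\int\theta a''w\,\partial_iw+\frac12\int a\,\partial_i\theta\,|\nabla w|^2+\sca{\nabla\cdot V}{Xw}.
\]
Integrating in time and summing over $i$, we obtain
\[
\ell^{-1}Z^2\lesssim\mathcal E+\ell^{-4}\norm V^2+\norm{\nabla\cdot V}\big(Z+\ell^{-1}\norm V\big).
\]
Insert \eqref{eq:energy} and apply Young's inequality. This bounds $\ell^{-1}Z^2$ by the right-hand side of the claim. By \eqref{eq:energy}, the same bound holds for $\mathcal E$.
\end{proof}

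\begin{lemma}[Coupling of neighbouring media]\label{lem:coupling}
Fix $\eta\in(0,1]$ and put $\Omega=\delta^{-1-\eta}$ and $\ell=\Omega^{-(d+2)/(2\beta+d+1)}$. Suppose that $u$ is measured without error at all grid points through a fixed finite family of kernels in $C_c^\infty(B_1)$. For neighbours $\theta_1,\theta_2$ in \eqref{eq:cube}, the Kullback--Leibler divergence between the laws of the measurements is bounded uniformly in $\delta$.
\end{lemma}
\begin{proof}
After orthonormalising the kernels, the measurements are $\sca{u(\cdot)}{\phi_l}$ for an orthonormal family of $O(\delta^{-d})$ functions $\phi_l$. These are supported in $\J'$ and satisfy $\norm{\Delta^k\phi_l}\lesssim\delta^{-2k}$ for each $k$. Our choice of $\beta_0$ gives $\ell^{-5}\leq\Omega^2$, and hence $\ell\geq\delta$. The rescaled coefficients $\theta_i(\delta\,\cdot)$ and $\theta_i(\cdot/\Omega)$ are therefore bounded in every $C^k$.

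Let $u_1,u_2$ solve the two equations with the same noise $W$, and let $\Pi=\mathbf 1_{[0,\Omega]}(L_2)$. Split $u_i=u_i^{\mathrm{lo}}+u_i^{\mathrm{hi}}$ into the parts driven by $\Pi W$ and by $(I-\Pi)W$. Put
\[
w=u_2^{\mathrm{lo}}-u_1^{\mathrm{lo}},\qquad e=u_2^{\mathrm{hi}}-u_1^{\mathrm{hi}},\qquad e_l(t)=\sca{e(t)}{\phi_l}.
\]

\emph{Low frequencies.} For $f$ in the range of $\Pi$ and $|\alpha|\geq1$,
\[
\norm{\partial^\alpha f}_\infty\lesssim\Omega^{d/2+|\alpha|-1}\norm{L_2f}.
\]
Indeed, after rescaling to $\Omega=1$, elliptic regularity gives $\norm{\nabla f}_{H^k}\lesssim\norm{\nabla f}+\norm{A_2f}_{H^{k-1}}\lesssim\norm{L_2f}$, and Sobolev embedding applies. We have $\norm{L_2S_2(t)}_{\op}\leq1$ and $\norm{L_2\Pi}_{\op}\leq\Omega$. By It\^o's isometry, uniformly in $(t,x)$,
\[
\E|\partial^\alpha u_2^{\mathrm{lo}}|^2\lesssim\Omega^{d+2|\alpha|-2},\qquad\E|\partial^\alpha\dot u_2^{\mathrm{lo}}|^2\lesssim\Omega^{d+2|\alpha|}.
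\]
Now $P_1w=\nabla\cdot V$ with $V=(\theta_2-\theta_1)\nabla u_2^{\mathrm{lo}}$, and $\theta_2-\theta_1=\pm h_j$ for some $j$. Lemma \ref{lem:morawetz} applies pathwise and yields
\begin{equation}\label{eq:low}
\E\sup_{t\leq T}\norm{w(t)}_{H^1}^2\lesssim\ell^{2\beta+d}\Omega^d\big(\ell\Omega^2+\ell^{-4}\big)\lesssim\ell^{2\beta+d+1}\Omega^{d+2}=1 .
\end{equation}

\emph{High frequencies.} By elliptic regularity at scale $\delta$, the norms $\norm{(1-\delta^2A_i)^kf}$, $i=1,2$, are uniformly equivalent for each $k$. For $f\in\{\phi_l,\Delta\phi_l\}$ and $i=1,2$, it follows that
\[
\norm{(I-\Pi)S_i(t)f}\leq(\delta\Omega)^{-2k}\norm{(1-\delta^2A_2)^kS_i(t)f}\lesssim\delta^{2k\eta}\norm{(1-\delta^2A_i)^kf}\lesssim\delta^{2k\eta-2}.
\]
Since $A_1\phi_l=A_2\phi_l=\Delta\phi_l$ and the noise cancels in $e$, we have $\ddot e_l=\sca e{\Delta\phi_l}$. Hence, for every $k$,
\begin{equation}\label{eq:high}
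\sup_{l,t}\E\big[e_l(t)^2+\ddot e_l(t)^2\big]\lesssim\delta^{4k\eta-4}.
\end{equation}

\emph{The drift.} Let $\zeta$ be smooth, zero near $\overline B_1$ and one outside $B_{R_1'}$. The field
\[
\tilde u=u_1+\zeta w+\sum_le_l\phi_l
\]
starts from rest and satisfies $\sca{\tilde u}{\phi_l}=\sca{u_2}{\phi_l}$ for all $l$. Moreover, $P_1\tilde u=\dot W+F$ with the adapted drift
\[
F=-2\nabla\zeta\cdot\nabla w-(\Delta\zeta)w+\sum_l(\ddot e_l\phi_l-e_l\Delta\phi_l).
\]
By \eqref{eq:low}, and \eqref{eq:high} with $k$ large, $\E\int_0^T\norm{F(t)}^2\diff t\lesssim1$.

The measurements under $\theta_2$ thus arise from $W+\int_0^\cdot F$ by the same map which produces the measurements under $\theta_1$ from $W$. For adapted $F$, Girsanov's theorem bounds the divergence of the law of $W+\int_0^\cdot F$ from that of $W$ by $\frac12\E\int_0^T\norm{F(t)}^2\diff t$, cf.\ \cite[Proposition 1]{lehec}. The divergence does not increase under measurable maps, which proves the lemma.
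\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $\theta\in\Theta$. Condition on positions in $\mathcal A_\delta$ for which $\norm{C_\theta}_{\op}\leq M$. By Lemma \ref{lem:array}, this excludes probability at most $2\delta^{d+2}$. Put $p=r_\delta/\eps=\eps^{-d/(2\beta+d+1)}$. A bounded subset of $H^\beta_\circ$ has metric entropy $\lesssim\rho^{-d/(\beta+1/2)}$ at radius $\rho$ in $H^{-1/2}$ \cite[Section 3.3]{et}. Therefore $\log|\mathcal N|\lesssim p^2$.

Write $\mathcal D(\theta')=\norm{C_{\theta'}-C_\theta}_{\HS}$. By maximality of $\mathcal N$, there is $\theta_1\in\mathcal N$ with $\norm{\theta_1-\theta}_{H^{-1/2}}\leq r_\delta$. Lemma \ref{lem:distance} gives $\mathcal D(\theta_1)\lesssim p$. With $\bar Q=Q-\E_\theta Q$, the contrast in \eqref{eq:estimator} at $\theta'$ equals
\[
\mathcal D(\theta')^2-2\bar Q(C_{\theta'})-\norm{C_\theta}_{\HS}^2 .
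\]
Let $C_*$ be so large that $C_*p\geq2\mathcal D(\theta_1)$. Let $\theta_2\in\mathcal N$ satisfy $\mathcal D(\theta_2)\geq C_*p$, and put $B=C_{\theta_2}-C_{\theta_1}$. Then $\norm B_{\HS}\leq\frac32\mathcal D(\theta_2)$ and $\norm B_{\op}\leq M$. If $\hat\theta_\delta=\theta_2$, then $\bar Q(B)\geq\frac38\mathcal D(\theta_2)^2$.

The variable $\bar Q(B)$ has the law of $\sum_i\lambda_i(\xi_i^2-1)$ with independent standard normal $\xi_i$. Here the $\lambda_i$ are the eigenvalues of $\Sigma^{1/2}B\Sigma^{1/2}$, and $\Sigma=C_\theta+\sigma^2\mu^{-1}I$ has norm at most $M+\sigma^2$. Bernstein's inequality gives
\[
\PP_\theta(\bar Q(B)\geq t)\leq\exp\Big(-c\min\Big(\frac{t^2}{\norm B_{\HS}^2},\frac t{\norm B_{\op}}\Big)\Big).
\]
Hence $\PP_\theta(\hat\theta_\delta=\theta_2)\leq\exp(-c'C_*^2p^2)$. For large $C_*$, a union bound shows that $\mathcal D(\hat\theta_\delta)\leq C_*p$ with probability at least $1-e^{-p^2}$.

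On this event, Lemma \ref{lem:distance} gives $\min(\norm{\hat\theta_\delta-\theta}_{H^{-1/2}},\delta\eps^\kappa)\lesssim r_\delta$. By \eqref{eq:beta}, the minimum must be attained by its first entry. Interpolation with the bound in $H^\beta$ yields
\[
\norm{\hat\theta_\delta-\theta}\lesssim r_\delta^{2\beta/(2\beta+1)}=\eps^{2\beta/(2\beta+d+1)}.
\]
The excluded events have probability $O(\delta^{d+2})=O(\eps^2)$, and the loss is bounded. This proves (i).

(ii) Let $\sigma>0$ and $\nu<d-1$, so that $\mu=1$. Given the positions, the data have covariance $\Sigma_i=C_{\theta_i}+\sigma^2I$. For centred Gaussian laws in finite dimensions, the sum of the two Kullback--Leibler divergences is $\frac12\tr(\Sigma_1^{-1}(\Sigma_2-\Sigma_1)\Sigma_2^{-1}(\Sigma_2-\Sigma_1))$. Passing to the limit along finite-dimensional projections, we see that the conditional divergence is at most
\begin{equation}\label{eq:KL}
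\tfrac12\sigma^{-4}\norm{C_{\theta_1}-C_{\theta_2}}_{\HS}^2 .
\end{equation}
Lemma \ref{lem:pair}(i) gives $D\lesssim1$. By \eqref{eq:DN}, the divergence between the joint laws of positions and recordings is therefore $\lesssim\delta^{d-2}\E N^2\lesssim\delta^{d-2-2\nu}$. If $\nu\leq d/2-1$, it is bounded for any two fixed distinct elements of $\Theta$. The sum of the error probabilities of any test between them then stays bounded away from zero \cite[Theorem 2.2]{tsybakov}. This excludes consistency and gives $\mathcal R_\delta\gtrsim1$. The reverse bound holds because $\Theta$ is bounded.

(iii) We use Assouad's lemma \cite[Theorem 2.12]{tsybakov} in the following form. If the divergence between all neighbours in \eqref{eq:cube} is bounded by a constant, then the maximal squared $L^2$-risk of any estimator, and indeed its average over $\omega$, is $\gtrsim q\norm{h_1}^2\asymp\ell^{2\beta}$.

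Take $\ell=\eps^{2/(2\beta+d+1)}$. Since $d\geq2$, scaling gives
\[
\norm{h_j}_{H^{-1/2}}^2\lesssim\int|\xi|^{-1}|\mathcal Fh_j(\xi)|^2\diff\xi\lesssim\ell^{2\beta+d+1}=\eps^2 .
\]
By Lemma \ref{lem:distance} and \eqref{eq:KL}, the conditional divergence between neighbours is bounded on $\mathcal A_\delta$. We apply Assouad's lemma given the positions and integrate the bound on the average risk over $\mathcal A_\delta$. This gives $\mathcal R_\delta\gtrsim\ell^\beta=\eps^{2\beta/(2\beta+d+1)}$, which matches (i).

(iv) The upper bound is (i). For any $\nu$ and $\sigma$, the data can be generated from the measurements in Lemma \ref{lem:coupling}, with $K$ among the kernels, by a randomisation which does not depend on $\theta$. That lemma and Assouad's lemma give, for every $\eta\in(0,1]$,
\[
\mathcal R_\delta\geq c(\eta)\,\delta^{(1+\eta)(d+2)\beta/(2\beta+d+1)}
\]
with $c(\eta)>0$. The same bound holds for estimators which use all the measurements in Lemma \ref{lem:coupling}. As $\eta$ is arbitrary, the proof is complete.
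\end{proof}

\begin{thebibliography}{99}
\bibitem{ar} Altmeyer, R. \& Rei{\ss}, M. (2021). Nonparametric estimation for linear SPDEs from local measurements. \emph{Ann. Appl. Probab.}, 31, 1--38.
\bibitem{atw} Altmeyer, R., Tiepner, A. \& Wahl, M. (2024). Optimal parameter estimation for linear SPDEs from multiple measurements. \emph{Ann. Statist.}, 52, 1307--1333.
\bibitem{as} Assylbekov, Y. M. \& Stefanov, P. (2020). Sharp stability estimate for the geodesic ray transform. \emph{Inverse Problems}, 36, 025013.
\bibitem{bardos} Bardos, C., Garnier, J. \& Papanicolaou, G. (2008). Identification of Green's functions singularities by cross correlation of noisy signals. \emph{Inverse Problems}, 24, 015011.
\bibitem{beylkin} Beylkin, G. (1983). Stability and uniqueness of the solution of the inverse kinematic problem of seismology in higher dimensions. \emph{J. Soviet Math.}, 21, 251--254.
\bibitem{cdv} Colin de Verdi\`ere, Y. (2009). Semiclassical analysis and passive imaging. \emph{Nonlinearity}, 22, R45--R75.
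\bibitem{croke} Croke, C. B. (1991). Rigidity and the distance between boundary points. \emph{J. Differential Geom.}, 33, 445--464.
\bibitem{duvall} Duvall, T. L., Jefferies, S. M., Harvey, J. W. \& Pomerantz, M. A. (1993). Time-distance helioseismology. \emph{Nature}, 362, 430--432.
\bibitem{et} Edmunds, D. E. \& Triebel, H. (1996). \emph{Function Spaces, Entropy Numbers, Differential Operators}. Cambridge University Press.
\bibitem{fei} Fei, Z. \& Garnier, J. (2026). Passive imaging with ambient noise under wave speed mismatch: mathematical analysis and wave speed estimation. arXiv:2602.15623.
\bibitem{gpfluct} Garnier, J. \& Papanicolaou, G. (2011). Fluctuation theory of ambient noise imaging. \emph{C. R. Geoscience}, 343, 502--511.
\bibitem{gpbook} Garnier, J. \& Papanicolaou, G. (2016). \emph{Passive Imaging with Ambient Noise}. Cambridge University Press.
\bibitem{hlos} Helin, T., Lassas, M., Oksanen, L. \& Saksala, T. (2018). Correlation based passive imaging with a white noise source. \emph{J. Math. Pures Appl.}, 116, 132--160.
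\bibitem{hormander} H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators III}. Springer.
\bibitem{js} Johnstone, I. M. \& Silverman, B. W. (1990). Speed of estimation in positron emission tomography and related inverse problems. \emph{Ann. Statist.}, 18, 251--280.
\bibitem{lehec} Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49, 885--899.
\bibitem{morawetz} Morawetz, C. S. (1968). Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London A}, 306, 291--296.
\bibitem{mr} Mukhometov, R. G. \& Romanov, V. G. (1978). On the problem of finding an isotropic Riemannian metric in an $n$-dimensional space. \emph{Soviet Math. Dokl.}, 19, 1330--1333.
\bibitem{mueller} M\"uller, B. \& Hohage, T. (2026). Uniqueness in passive imaging from two-surface covariance measurements. arXiv:2612.04202.
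\bibitem{nvw} Nickl, R., van de Geer, S. \& Wang, S. (2020). Convergence rates for penalized least squares estimators in PDE constrained regression problems. \emph{SIAM/ASA J. Uncertain. Quantif.}, 8, 374--413.
\bibitem{pr} Pasemann, G. \& Rei{\ss}, M. (2025). Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\bibitem{psu} Paternain, G. P., Salo, M. \& Uhlmann, G. (2023). \emph{Geometric Inverse Problems}. Cambridge University Press.
\bibitem{shapiro} Shapiro, N. M., Campillo, M., Stehly, L. \& Ritzwoller, M. H. (2005). High-resolution surface-wave tomography from ambient seismic noise. \emph{Science}, 307, 1615--1618.
\bibitem{su} Stefanov, P. \& Uhlmann, G. (2004). Stability estimates for the X-ray transform of tensor fields and boundary rigidity. \emph{Duke Math. J.}, 123, 445--467.
\bibitem{st} Strauch, C. \& Tiepner, A. (2024). Nonparametric velocity estimation in stochastic convection-diffusion equations from multiple local measurements. arXiv:2402.08353.
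\bibitem{tarikere} Tarikere, A. \& Zhou, H. (2023). Stability and statistical inversion of travel time tomography. arXiv:2309.12544.
\bibitem{ttz} Tiepner, A., Trabs, M. \& Ziebell, E. (2026). Statistical inference for the stochastic wave equation based on discrete observations. arXiv:2602.04708.
\bibitem{tz} Tiepner, A. \& Ziebell, E. (2024). Parameter estimation in hyperbolic linear SPDEs from multiple measurements. arXiv:2407.13461.
\bibitem{tropp} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 389--434.
\bibitem{tsybakov} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem{ziebell} Ziebell, E. (2024). Non-parametric estimation for the stochastic wave equation. arXiv:2404.18823.
\end{thebibliography}
\end{document}
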